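\documentclass[pdftex]{sigma}

\begin{document}

\ShortArticleName{The Local Geometry behind the Lenard Recursion Formula}

\ArticleName{The Local Geometry\\ behind the Lenard Recursion Formula}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\Abstract{The Lenard recursion formula links the two Poisson brackets of the periodic KdV equation. We classify this pair of brackets up to local diffeomorphisms. For smooth or Sobolev potentials, the complete local invariant is the spectrum of Hill's operator. In the space of potentials with Fourier coefficients $O(|n|^{-s})$, $s=0,1,2,\dots$, the complete invariant at a generic point consists of the first $s$ Lenard functionals. For $s=0$ we construct coordinates in which both brackets are constant, and we show that there are none in the other cases.}

\Classification{37K10; 35Q53; 53D17; 34L40}

\section{Introduction}

The purpose of this article is to determine the local geometry of the two Hamiltonian operators that enter the Lenard recursion formula. The formula, whose history is told by Praught and Smirnov \cite{PS05}, produces the conserved functionals of the Korteweg--de Vries (KdV) equation and shows that they are in involution \cite{GGKM74,L76}. Through the work of Magri \cite{M78} and of Gel'fand and Dorfman \cite{GD79} it became the model for bi-Hamiltonian theory. Every such structure raises the Darboux problem: when do two of its points have isomorphic neighbourhoods, and when can both brackets be made constant? In the latter case the structure is called {\em flat}.

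In finite dimensions much is known \cite{GZ91,GZ00,T89}. For example, the Toda lattices are flat at generic points \cite{GZ00}. A large part of this theory grew out of the periodic KdV equation. Gelfand and Zakharevich \cite{GZ89,GZ94} analysed its two operators on a single tangent space and found, at a generic point, an infinite-dimensional Kronecker block. They later remarked \cite{GZ00} that their nonlinear results do not seem to carry over to this example, because infinite Kronecker blocks have invariants of their own, the ``fuzzy eigenvalues''. That observation already speaks against flatness for smooth potentials. To our knowledge, however, the germs of the KdV structure have not been classified, and no phase space has been found on which it is flat.

We solve the classification problem at every point of two scales of phase spaces (Theorem~\ref{main}). Depending on the space and the point, a germ determines the whole spectrum of Hill's operator, or finitely many Lenard functionals, or nothing at all. The last case gives a bi-Hamiltonian Darboux theorem for KdV on an open dense set of pseudomeasures.

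Our main tool is the Birkhoff map of Kappeler and his coauthors \cite{KMT05,KM18,KP03,KST13}. That the two brackets share their angle variables is known \cite{FM76,KM00,VN82}; we derive the version needed here. The idea of taking the coefficients of a family of Casimir functions as flat coordinates comes from \cite{GZ00}. Weighted $\ell^\infty$ spaces have recently been used for the Liouville--Arnold theory of KdV, with one bracket, in \cite{BMP26}.

Section~2 states the result and Section~3 collects the spectral background. The invariants are found in Section~4, and the isomorphisms and flat coordinates are constructed in Section~5.

\section{The setting and the main result}

Consider the equation $u_t=6uu_x+u_{xxx}$ on $\mathbb R/\mathbb Z$, and put
\begin{gather*}
P_0=\partial,\qquad P_1=\partial^3+4u\partial+2u_x,\qquad P^\lambda=P_1+4\lambda P_0 .
\end{gather*}
The Lenard recursion formula
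\begin{gather}\label{lenard}
P_1G_j=P_0G_{j+1},\qquad G_j=\frac{\delta F_j}{\delta u},
\end{gather}
yields the homogeneous functionals $F_0=\int u/2$, $F_1=\int u^2/2$, $F_2=\int(u^3-u_x^2/2)$, and so on. Each $F_j$ is continuous on the Sobolev space $H^j$. We write $\hat u_n$ for the Fourier coefficients of $u$, and $c=\hat u_0=2F_0$.

A {\em phase space} $X$ is one of the real spaces
\begin{gather*}
H^s\quad(s=0,1,\dots,\infty),\qquad
X^s=\Big\{u:\ \sup_n(1+|n|)^s|\hat u_n|<\infty\Big\}\quad(s=0,1,\dots).
\end{gather*}
Here $H^\infty=C^\infty$, and $X^0$ is the space of pseudomeasures. Note that $H^s\subset X^s\subset H^{s-1}$. A map on $C^\infty$ is called $C^1$ if its directional derivative exists and is jointly continuous.

\subsection{Hill's operator and the second bracket}

We recall some standard facts \cite{KMT05,KP03,KT05,K03}. Let $\Delta_u(\lambda)$ be the trace of the monodromy matrix of $y''+(u+\lambda)y=0$. It is analytic in $\lambda\in\mathbb C$ and in complex $u\in H^{-1}$, and $\Delta_{u+t}(\lambda)=\Delta_u(\lambda+t)$ for constant $t$. For real $u$ the zeros of $\Delta_u^2-4$ form the periodic spectrum
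\begin{gather*}
\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\lambda_2^+<\cdots .
\end{gather*}
Two potentials have the same periodic spectrum exactly when they have the same $\Delta$. The $n$th {\em gap} $[\lambda_n^-,\lambda_n^+]$ has length $\gamma_n$ and is called {\em closed} if $\gamma_n=0$. It contains a critical point of $\Delta_u$, and $(-1)^n\Delta_u\ge2$ on it.

The gradient $g_\lambda=\delta\Delta(\lambda)/\delta u\in H^1$ is a quadratic form in two independent solutions, whose coefficients are the entries of the traceless part of the monodromy matrix. Hence $g_\lambda=0$ exactly when $\lambda$ is a closed gap. For smooth $u$ one has $P^\lambda g_\lambda=0$, which is the generating function form of~(\ref{lenard}).

For rough $u$, we define $P_1$ by the Miura factorization. If $u\in H^{-1}$ and $\mu<\lambda_0(u)$, there is a unique $r\in L^2$ with
\begin{gather}\label{ric}
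r'+r^2+u+\mu=0,\qquad \int r>0,
\end{gather}
and $\Delta_u(\mu)=2\cosh\int r$. The operators $\partial-2r\colon H^1\to L^2$ and $\partial+2r\colon L^2\to H^{-1}$ are invertible. Thus $r$ is analytic in $u$, with $dr=-A$, where $A=(\partial+2r)^{-1}$. Put
\begin{gather*}
P^\mu=(\partial+2r)\partial(\partial-2r),\qquad P_1=P^\mu-4\mu\partial\qquad\mbox{on}\quad
\mathcal D(u)=\{f\in H^1:\ f'-2rf\in H^1\}.
\end{gather*}
For smooth $u$ this is the operator above. The definition does not depend on $\mu$. Indeed, the solutions of (\ref{ric}) for two values of $\mu$ differ by an element of $H^1$, so the domains agree, and substituting (\ref{ric}) shows that the operators agree.

The kernel of $P^\mu$ is spanned by $g_\mu=2\sinh(\int r)\,(\partial-2r)^{-1}1$. Its range is the hyperplane $K_\mu=\{\xi\in H^{-1}:\langle g_\mu,\xi\rangle=0\}$. The symplectic leaves of $P^\mu$ are therefore, locally, the level sets of $\Delta(\mu)$, with the form
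\begin{gather}\label{omega}
\omega_\mu(P^\mu f,\eta)=\langle f,\eta\rangle,\qquad\mbox{that is,}\qquad
\omega_\mu(\xi,\eta)=-\langle\partial^{-1}A\xi,A\eta\rangle,\quad \xi,\eta\in K_\mu .
\end{gather}
This form is analytic in $H^{-1}$. It is closed, because it is constant in the variable $r$.

\subsection{Statement of the theorem}

For $u\in X$ let $\mathcal D_X(u)$ be the set of $f\in\mathcal D(u)$ with $P_0f\in X$ and $P_1f\in X$. We regard its elements as covectors on $X$. It contains $g_\mu$, since $g_\mu\in H^{N+2}$ when $u\in H^N$. For $X=C^\infty$ it is simply $C^\infty$.

\begin{definition}
A $C^1$ diffeomorphism $\Phi$ between open subsets of $X$ is an {\em isomorphism} if, at every point $w$, the transpose $d\Phi^*$ maps $\mathcal D_X(\Phi(w))$ onto $\mathcal D_X(w)$ and
\begin{gather*}
d\Phi\,P_i(w)\,d\Phi^*=P_i(\Phi(w))\quad\mbox{on }\mathcal D_X(\Phi(w)),\qquad i=0,1 .
\end{gather*}
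We write $u\sim v$ if some isomorphism takes $u$ to $v$. The pair $(P_0,P_1)$ is {\em flat at $u$} if, in some chart around $u$, all small translations are isomorphisms.
\end{definition}

The generic points of $X^s$ are those of the set
\begin{gather*}
O^s=\Big\{u\in X^s:\ \inf_{n\ge1}n^s\gamma_n(u)>0\Big\},
\end{gather*}
which is open and dense by Lemma~\ref{chart} below.

\begin{theorem}\label{main}
Let $X$ be a phase space and let $u,v\in X$.
\begin{enumerate}\itemsep=0pt
\item[{\rm(a)}] Suppose that $X=H^s$, or that $X=X^s$ and $u\notin O^s$. Then $u\sim v$ if and only if $u$ and $v$ have the same periodic spectrum. Every isomorphism defined on a connected neighbourhood of $u$ preserves the spectrum of every point.
\item[{\rm(b)}] Suppose that $X=X^s$ and $u\in O^s$. Then $u\sim v$ if and only if $v\in O^s$ and $F_j(u)=F_j(v)$ for $0\le j<s$.
\item[{\rm(c)}] The pair $(P_0,P_1)$ is flat at $u$ if and only if $X=X^0$ and $u\in O^0$. In that case there is a real analytic chart $\big(p_0,(p_m)_{m\ge1},(q_m)_{m\ge1}\big)$ around $u$, with values in $\mathbb R\times\ell^\infty\times\ell^\infty$, in which the only nonzero brackets of coordinates are, up to skew-symmetry,
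\begin{gather}\label{const}
\{q_m,p_m\}_0=m,\qquad \{q_m,p_m\}_1=-4\pi^2m^3,\qquad \{p_0,q_m\}_1=4m .
\end{gather}
\end{enumerate}
\end{theorem}

Here $\{F,G\}_i=dF(P_i\,dG)$. An example of a flat point is the Dirac comb $u=\beta\sum_j\delta(x-j)$ with $\beta\ne0$, whose gaps are all open and satisfy $\gamma_n\to2|\beta|$.

We shall recognize isomorphisms by the following criterion.

\begin{lemma}\label{crit}
Let $\Phi$ be a diffeomorphism between open subsets of $X$. Suppose that at each $w$, for two values of $\mu$ below the spectra of $w$ and $\Phi(w)$, the map $d\Phi$ takes $X\cap K_\mu(w)$ onto $X\cap K_\mu(\Phi(w))$ and preserves $\omega_\mu$. Then $\Phi$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $f\in\mathcal D_X(\Phi(w))$, and write $P^\mu f=d\Phi\,P^\mu f_0$ with $f_0\in\mathcal D(w)$. By (\ref{omega}), the covector $d\Phi^*f-f_0$ vanishes on $X\cap K_\mu(w)$, so it is a multiple of $g_\mu(w)$. Hence $d\Phi^*f\in\mathcal D(w)$ and $d\Phi\,P^\mu d\Phi^*f=P^\mu f$. Taking linear combinations for the two values of $\mu$, we obtain $d\Phi^*f\in\mathcal D_X(w)$ and the identities for $P_0$ and $P_1$. The same argument applies to $\Phi^{-1}$.
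\end{proof}

\section{The spectral background}

\subsection{Estimates for the discriminant}

Put $e_n=n^2\pi^2$ and $S(\lambda)=\sin\sqrt\lambda/\sqrt\lambda=\prod_{n\ge1}(e_n-\lambda)/e_n$. Call an entire function {\em moderate} if it is $O\big(e^{|\operatorname{Im}\sqrt\lambda|}\big)$ on the circles $C_n=\{|\lambda|=(n+\frac12)^2\pi^2\}$.

If $\nu_m=e_m+O(1)$, then
\begin{gather}\label{prod}
\prod_m\frac{\nu_m-\lambda}{e_m-\lambda}\longrightarrow1
\end{gather}
on $C_n$ as $n\to\infty$, and also as $\lambda\to-\infty$. With the $n$th factor omitted, the same holds on the discs $|\lambda-e_n|\le R$ for fixed $R$. In each case the reason is that $\sum|e_m-\lambda|^{-1}\to0$.

\begin{lemma}\label{unique}
Let $h$ be moderate and vanish at distinct points $\nu_n=e_n+O(1)$, $n\ge1$. Then $h=a\prod_n(\nu_n-\lambda)/e_n$, where $a=\lim_{\lambda\to-\infty}h/S$.
\end{lemma}

\begin{proof}
By (\ref{prod}), the quotient of $h$ by the product is entire and $O(|\lambda|^{1/2})$ on $C_n$. It is therefore constant, and (\ref{prod}) gives its value.
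\end{proof}

\begin{lemma}\label{est}
Uniformly for complex $w$ in bounded subsets of $X^0$, the function $\Delta_w$ is moderate, $\lambda_n^\pm=e_n+O(1)$, and for $\lambda=e_n+\zeta$ with $|\zeta|\le R$,
\begin{align}
4e_n\big(2-(-1)^n\Delta_w(\lambda)\big)&=(\lambda-\lambda_n^-)(\lambda-\lambda_n^+)(1+o(1))\label{est1}\\
&=(\zeta+c)^2-\hat w_n\hat w_{-n}+o(1).\label{est2}
\end{align}
For real $u,w\in X^0$,
\begin{gather}\label{mean}
\lim_{\lambda\to-\infty}(\Delta_w-\Delta_u)/S=c(u)-c(w).
\end{gather}
\end{lemma}

\begin{proof}
Fourier truncations of $w$ are bounded in $X^0$ and converge in $H^{-1}$. For the uniform statements we may thus assume that $w$ is a trigonometric polynomial with $|\hat w_n|\le B$.

The zeros of $\Delta_w^2-4$ are the eigenvalues of $-\partial^2-w$ on $\mathbb R/2\mathbb Z$. In the basis $e^{i\pi mx}$ the matrix entries of $w$ are bounded by $B$. With $L=-\partial^2-\lambda$, the Hilbert--Schmidt norm of $|L|^{-1/2}w|L|^{-1/2}$ is therefore at most $B\sum_{m\in\mathbb Z}|e_m-\lambda|^{-1}$. This is less than $1$ when the distance from $\lambda$ to $\{e_m\}$ exceeds a constant depending on $B$. Deforming $w$ to $0$ along $tw$, we obtain $\lambda_0=O(1)$ and $\lambda_n^\pm=e_n+O(1)$. The classical formula
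\begin{gather}\label{had}
\Delta_w^2-4=4(\lambda_0-\lambda)\prod_{n\ge1}\frac{(\lambda_n^--\lambda)(\lambda_n^+-\lambda)}{e_n^2}
\end{gather}
and (\ref{prod}) now show that $\Delta_w$ is moderate and give (\ref{est1}). The sign of $\Delta_w$ near $e_n$ is fixed by the same deformation.

For $|\zeta|\le R$ we have $\sum_{m\ne\pm n}|e_m-\lambda|^{-1}=O(n^{-1}\log n)$. Eliminating the modes $m\ne\pm n$ by a Neumann series reduces the eigenvalue equation to
\begin{gather*}
\det\left[\begin{pmatrix}\zeta+c&\hat w_n\\ \hat w_{-n}&\zeta+c\end{pmatrix}+O(n^{-1}\log n)\right]=0 .
\end{gather*}
Taking $R$ large and applying Rouch\'e's theorem, we get (\ref{est2}).

Finally, take $\mu=-k^2$ and $r=k+\rho$ in (\ref{ric}), so that $\rho=-(\partial+2k)^{-1}(w+\rho^2)$. As $k\to\infty$, $(\partial+2k)^{-1}w\to0$ in $L^2$, and the norm of $(\partial+2k)^{-1}\colon L^1\to L^2$ tends to $0$. The contraction principle gives $\|\rho\|_{L^2}\to0$. Integrating the equation, we find $2k\int\rho=-c+o(1)$. Hence $\Delta_w(-k^2)=e^k\big(1-c/(2k)+o(1/k)\big)$, which proves (\ref{mean}).
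\end{proof}

By Cauchy's estimate, $d\Delta_w(\xi)$ is moderate for each $\xi\in X^0$, and (\ref{est2}) may be differentiated with respect to $w$.

\subsection{Birkhoff coordinates}

For $\mu<\lambda_0$ define
\begin{gather}\label{actions}
I_n=\frac2\pi\int_{\lambda_n^-}^{\lambda_n^+}\operatorname{arccosh}\frac{|\Delta|}2\,d\lambda,\qquad
J_n=\frac2\pi\int_{\lambda_n^-}^{\lambda_n^+}\operatorname{arccosh}\frac{|\Delta|}2\,\frac{d\lambda}{4(\mu-\lambda)} .
\end{gather}
By (\ref{est1}), $I_n=\gamma_n^2(1+o(1))/(8\pi n)$ on $X^0$. We use the following published properties of the Birkhoff map $u\mapsto(c,z)$, where $z=(z_n)_{n\ge1}$ depends only on $u-c$. The potential in the cited works is our $-u$.

\begin{itemize}\itemsep=0pt
\item[(B1)] For $N=-1,0,1,\dots$ it is a real analytic diffeomorphism of $H^N$ onto $\mathbb R\times h^N$, where $h^N=\{z:\sum n^{2N+1}|z_n|^2<\infty\}$. One has $|z_n|^2=2I_n$, and $\Delta$ and $(c,I)$ determine each other \cite{KMT05,KP03,KSeT08}.
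\item[(B2)] The field $Y_n=P_0\,dI_n$ generates the rotation $z_n\mapsto e^{it}z_n$. The translation $u\mapsto u(\cdot+t)$ multiplies each $z_n$ by $e^{2\pi int}$, and the reflection $x\mapsto-x$ conjugates it \cite{KMo20,KP03}.
\item[(B3)] Let $z_n^{\rm lin}=-\hat u_n/\sqrt{\pi n}$. For $N\ge0$, the map $z-z^{\rm lin}\colon H^N\to h^{N+1}$ is analytic \cite{KST13}.
\item[(B4)] The Birkhoff map is a real analytic bijection of $X^0$ onto $\mathbb R\times\{z:\sup n^{1/2}|z_n|<\infty\}$ \cite{KM18}.
\item[(B5)] Let $u\in L^2$ and $\gamma_n>0$. Then \cite{KP03}
\begin{gather*}
\arg z_n=\sum_{m\ge1}\pm\int_{\lambda_m^-}^{d_m}\frac{\psi_n\,d\lambda}{\sqrt{\Delta^2-4}},\qquad
\psi_n=\frac2{\pi n}\prod_{m\ne n}\frac{\nu^n_m-\lambda}{e_m}.
\end{gather*}
The signs will not matter. The points $\nu_m^n$ and $d_m$ lie in the $m$th gap, and the $d_m$ are the Dirichlet eigenvalues, that is, the zeros of $\lambda\mapsto g_\lambda(0)$.
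\end{itemize}

In \cite{KM18} the inverse of the map in (B4) is shown to be analytic only near the origin, so we supply an argument at all points.

\begin{lemma}\label{chart}
For $s\ge0$ the Birkhoff map is a real analytic diffeomorphism of $X^s$ onto the space $\mathbb R\times\{z:\sup n^{s+1/2}|z_n|<\infty\}$. It takes $O^s$ onto the open dense set where $\inf n^{s+1/2}|z_n|>0$.
\end{lemma}

\begin{proof}
For $s\ge1$, the first assertion follows from (B1) and (B3) with $N=s-1$, since $H^s\subset X^s\subset H^{s-1}$. For the inverse map one writes $z^{\rm lin}=z-(z-z^{\rm lin})$.

Let $s=0$. We claim that $f_n=\sqrt{\pi n}\,z_n+\hat w_n$ tends to $0$ uniformly on real bounded subsets of $X^0$. Again it suffices to treat trigonometric polynomials. Bounded sets are precompact in $H^{-1}$, so the gaps are uniformly separated from one another and from $\lambda_0$. Put $\varsigma_m=|(\lambda-\lambda_m^-)(\lambda-\lambda_m^+)|^{1/2}$. By (\ref{had}), the integrand in (B5) has modulus
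\begin{gather*}
\frac{\pi n}{\varsigma_n\sqrt{\lambda-\lambda_0}}\prod_{m\ne n}\frac{|\nu_m^n-\lambda|}{\varsigma_m}.
\end{gather*}
The term with index $m\ne n$ is thus $O\big(n/(m|n^2-m^2|)\big)$, and these terms add up to $O(n^{-1}\log n)$. On the $n$th gap the modulus is $(1+o(1))/\varsigma_n$. Consequently
\begin{gather*}
\sqrt{\pi n}\operatorname{Re}z_n=\tfrac12\gamma_n\cos\arg z_n+o(1)=\tfrac12(\lambda_n^-+\lambda_n^+)-d_n+o(1).
\end{gather*}
The outer equality also holds for a closed gap. By (\ref{est2}), the midpoint of the gap is $e_n-c+o(1)$. Moreover, $g_\lambda(0)=d\Delta(\lambda)(\delta)$, and the Dirac mass $\delta$ belongs to $X^0$. Differentiating (\ref{est2}) in this direction gives $d_n=e_n-c+\operatorname{Re}\hat w_n+o(1)$. Thus $\operatorname{Re}f_n\to0$ uniformly. Translating $w$ by $1/(4n)$ gives the same for $\operatorname{Im}f_n$, and the claim follows.

Fix $u$, and let $\xi$ range over real unit vectors of $X^0$. By (B4), the functions $t\mapsto f_n(u+t\xi)$ are holomorphic and uniformly bounded on a fixed disc. They tend to $0$ uniformly on its real diameter. By Montel's theorem, $\|df_n(u)\|\to0$. The differential of the Birkhoff map at $u$ is therefore a compact perturbation of an invertible operator. It is injective by (B1), hence invertible, and the inverse function theorem applies.

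The last assertion follows from $I_n\asymp\gamma_n^2/n$.
\end{proof}

\subsection{The Lenard functionals and the high gaps}

\begin{lemma}\label{moments}
Let $s\ge1$ and $u,v\in X^s$, with $c(u)=c(v)=c$. Put $b=\Delta_v-\Delta_u$ and fix $R$.
\begin{enumerate}\itemsep=0pt
\item[{\rm(i)}] If $F_j(u)=F_j(v)$ for all $j<s$, then $b(e_n+\zeta)=O(n^{-2s-2})$ for $|\zeta|\le R$.
\item[{\rm(ii)}] Otherwise, let $j<s$ be the first index at which they differ. Then there is $M\ne0$ such that $(-1)^ne_n^{j+1}b(e_n+\zeta)\to M(\zeta+c)$ uniformly for $|\zeta|\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\mu$ below both spectra. For $w=u,v$ write $\Delta_w=2\cosh E_w$, where the Floquet exponent $E_w$ is holomorphic off $[\lambda_0,\infty)$ and positive to the left of $\lambda_0$. Cauchy's formula gives the classical representation (cf.~\cite{MO75})
\begin{gather}\label{herg}
E_w(\lambda)=\sqrt{\mu-\lambda}\left(1+\int_\mu^\infty\frac{d\sigma_w(\tau)}{\tau-\lambda}\right),\qquad
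d\sigma_w=\frac{\operatorname{Re}E_w(\tau+i0)}{\pi\sqrt{\tau-\mu}}\,d\tau .
\end{gather}
The measure is supported on $[\mu,\lambda_0]$ and the gaps. Its mass on the $m$th gap is $O(I_m/m)=O(m^{-2s-2})$. Let $M_j(w)=\int(\tau-\mu)^j\,d\sigma_w$.

For smooth $w$ one has the standard expansion $E_w(-k^2)\sim k-\sum_{j\ge0}4^{-j}F_j(w)k^{-2j-1}$. Comparison with (\ref{herg}) shows that $M_j+(-4)^{-j}F_j$ is an affine function of $F_0,\dots,F_{j-1}$, with coefficients depending only on $\mu$. In particular, $M_0=-(c+\mu)/2$. For $j<s$ these identities extend by continuity to $H^{s-1}$, because the tails of $\sum m^{2j-1}I_m$ are locally uniformly small there by (B1). Hence the lists $(F_j)_{j<s}$ and $(M_j)_{j<s}$ first distinguish $u$ from $v$ at the same index, if at all.

We may assume $R>|c|+1$. Let $\lambda=e_n+\zeta$, with $|\zeta|=R$, $\operatorname{Im}\zeta>0$ and $n$ large. By (\ref{est2}), the distance from $\lambda$ to the $m$th gap is at least a constant times $1+|m^2-n^2|$. Since $\sum_m m^{-2}(1+|m^2-n^2|)^{-1}=O(n^{-2})$, expanding $1/(\tau-\lambda)$ to order $s$ gives
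\begin{gather*}
\int\frac{d\sigma_w(\tau)}{\tau-\lambda}=-\sum_{j<s}\frac{M_j(w)}{(\lambda-\mu)^{j+1}}+O(n^{-2s-2}).
\end{gather*}
In particular, $E_w=-i\big(\pi n+(\zeta+c)/(2\pi n)+O(n^{-3})\big)$ for both potentials. In case (i) we obtain $E_v-E_u=O(n^{-2s-1})$. In case (ii) we obtain $E_v-E_u=i\pi n\,e_n^{-j-1}(M+o(1))$, where $M=M_j(v)-M_j(u)$. The identity
\begin{gather*}
b=4\sinh\frac{E_u+E_v}2\,\sinh\frac{E_v-E_u}2
\end{gather*}
proves both assertions on the upper half circle. Conjugation and the maximum principle extend them to the disc.
\end{proof}

\section{The invariants of a germ}

In this section we prove the necessity of the conditions in Theorem~\ref{main}. We use only that an isomorphism preserves the kernels of the operators $P^\mu$.

\begin{proposition}\label{affine}
Let $\Phi$ be an isomorphism with connected domain $U$. There are a constant $a\ne0$ and an entire function $b$ such that
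\begin{gather}\label{aff}
\Delta_{\Phi(w)}=a\Delta_w+b,\qquad w\in U .
\end{gather}
\end{proposition}

\begin{proof}
For $w\in U$ and $\xi\in X$, consider the moderate functions
\begin{gather*}
h_\xi=d\Delta_w(\xi),\qquad \tilde h_\xi=d\Delta_{\Phi(w)}(d\Phi\,\xi).
\end{gather*}
For all sufficiently negative $\mu$, the covector $d\Phi^*g_\mu(\Phi(w))$ is a nonzero multiple of $g_\mu(w)$. Therefore $\tilde h_\xi h_1=\tilde h_1h_\xi$ on a half-line, and hence on $\mathbb C$. Here $h_1=\partial_\lambda\Delta_w$.

Suppose that all gaps of $w$ are open, and let $\nu_n$ be the zero of $h_1$ in the $n$th gap. Since $g_{\nu_n}\ne0$, some $h_\xi$ does not vanish at $\nu_n$. Thus $\tilde h_1(\nu_n)=0$ for all $n$. By Lemma~\ref{unique}, $\tilde h_1=a(w)h_1$ with a number $a(w)$, and so
\begin{gather}\label{daff}
d\big(\Delta(\lambda)\circ\Phi\big)=a(w)\,d\Delta(\lambda)\qquad\mbox{for all }\lambda .
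\end{gather}
Potentials with all gaps open are dense in $X$, by (B1) and Lemma~\ref{chart}. Hence (\ref{daff}) holds throughout $U$, with the continuous nonvanishing function $a=\tilde h_1(\mu)/h_1(\mu)$.

Let $\mu_1\ne\mu_2$ lie below the spectrum of $w$. If $g_{\mu_1}$ and $g_{\mu_2}$ are proportional, they are annihilated by $P_0$, which forces $r$ and $w$ to be constant. At a nonconstant $w$, therefore, $\Delta(\mu_1)$ and $\Delta(\mu_2)$ are part of a local coordinate system on every sufficiently large finite-dimensional affine subspace through $w$. By (\ref{daff}), $\Delta(\mu_i)\circ\Phi$ is there a function of $\Delta(\mu_i)$ alone, and so is its derivative $a$. This holds for both $i$, so $a$ is locally constant on the subspace. Thus $a$ is constant along every segment in $U$ that avoids the constant potentials. By continuity it is constant on $U$, and (\ref{aff}) follows by integration.
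\end{proof}

\noindent{\bf Necessity in (a).} Under the hypothesis of (a), every neighbourhood of $u$ contains a potential $w$ with a closed gap $\tau$: it suffices to replace a suitable $z_n(u)$ by $0$. For small real $t$ we have $g_{\tau-t}(w+t)=0$. By (\ref{daff}), $\tau-t$ is a closed gap of $\Phi(w+t)$ as well. Both discriminants in (\ref{aff}) then equal $\pm2$ at $\tau-t$, so $b(\tau-t)$ takes finitely many values. Hence $b$ is constant. Evaluating (\ref{aff}) at $e_n$, for large even and odd $n$, gives $a=1$ and $b=0$. Thus $\Phi$ preserves the spectrum of every point.

\medskip

\noindent{\bf Necessity in (b).} Let $\Phi(u)=v$. If $v\notin O^s$, the preceding argument for $\Phi^{-1}$ shows that $u$ and $v$ are isospectral, which contradicts $u\in O^s$. This settles $s=0$.

Let $s\ge1$. For small real $t$, formula (\ref{aff}) gives
\begin{gather}\label{shift}
\Delta_{\Phi(u+t)}(\lambda)=\Delta_v(\lambda)+a\big(\Delta_u(\lambda+t)-\Delta_u(\lambda)\big).
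\end{gather}
Fourier coefficients now tend to zero, so (\ref{est2}) turns this into
\begin{gather*}
\big(\zeta+c(\Phi(u+t))\big)^2=(\zeta+c(v))^2+a\big((\zeta+c(u)+t)^2-(\zeta+c(u))^2\big).
\end{gather*}
The linear terms give $c(\Phi(u+t))=c(v)+at$. The constant terms then give $2at(c(v)-c(u))+(a^2-a)t^2=0$. Therefore $a=1$, $c(u)=c(v)=c$ and $b=\Delta_v-\Delta_u$.

Evaluate (\ref{shift}) at $\lambda=\lambda_n^+(u)-t=e_n-c-t+o(1)$. Since $\Phi(u+t)\in X^s$, its gaps are $O(n^{-s})$, and (\ref{est1}) gives
\begin{gather*}
(-1)^nb(\lambda)=(-1)^n\Delta_{\Phi(u+t)}(\lambda)-2\le C_t\,n^{-2s-2}.
\end{gather*}
In case (ii) of Lemma~\ref{moments} this would imply $-Mt\le0$ for both signs of $t$, which is impossible. Hence $F_j(u)=F_j(v)$ for $j<s$.

\medskip

\noindent{\bf Necessity in (c).} If the pair is flat at $u$, then $u\sim u+t$ for small $t$. We have just seen that $u\sim v$ implies $c(u)=c(v)$, unless $X=X^0$ and $u\in O^0$.

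\section{The construction of isomorphisms}

\subsection{The isospectral tori}

Let $D_n$ be a closed disc with real centre that contains the $n$th gap in its interior and no other point of the periodic spectrum. Let $\Gamma_n$ be its positively oriented boundary. On $D_n$ minus the gap write $(-1)^n\Delta=2\cosh\kappa$, where $\kappa$ vanishes at the ends of the gap and $\operatorname{Re}\kappa>0$ in the lower half-plane. Put $\sqrt{\Delta^2-4}=2(-1)^n\sinh\kappa$. Then
\begin{gather}
I_n=\frac1\pi\oint_{\Gamma_n}\kappa\,d\lambda,\qquad J_n=\frac1\pi\oint_{\Gamma_n}\frac{\kappa\,d\lambda}{4(\mu-\lambda)},\label{cont}\\
dI_n=\frac1\pi\oint_{\Gamma_n}\frac{g_\lambda\,d\lambda}{\sqrt{\Delta^2-4}},\qquad
dJ_n=\frac1\pi\oint_{\Gamma_n}\frac{g_\lambda\,d\lambda}{4(\mu-\lambda)\sqrt{\Delta^2-4}} .\label{dcont}
\end{gather}
For smooth potentials the Lenard relation reads $P^\mu g_\lambda=4(\mu-\lambda)P_0g_\lambda$. It follows that $Y_n=P^\mu dJ_n$, that is,
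\begin{gather}\label{ham}
\omega_\mu(Y_n,\eta)=dJ_n(\eta),\qquad\eta\in K_\mu .
\end{gather}
By continuity (\ref{ham}) holds on $H^{-1}$. Since $\omega_\mu$ is closed, the flow of $Y_n$ preserves it.

For a real sequence $\alpha$, let $R_\alpha$ be the rotation $z_n\mapsto e^{i\alpha_n}z_n$. It is the pointwise limit in $H^{-1}$ of rotations in finitely many modes, and the differentials converge strongly. Hence $R_\alpha$ preserves $\Delta$ and every $\omega_\mu$. It is a diffeomorphism of each phase space, so it is an isomorphism by Lemma~\ref{crit}. Isospectral potentials differ by such a rotation. This completes the proof of~(a).

\subsection{Functions with constant brackets}

From now on $X=X^s$ and $u\in O^s$. By Lemma~\ref{chart}, the functions $c$, $I_n$ and $\theta_n=\arg z_n-\arg z_n(u)$ form an analytic chart around $u$, with the norms $\sup n^{2s+1}|I_n|$ and $\sup|\theta_n|$.

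\begin{lemma}\label{aa}
Near $u$, on the level sets of $\Delta(\mu)$, one has $\omega_\mu=\sum_nd\theta_n\wedge dJ_n$.
\end{lemma}

\begin{proof}
The reflection $x\mapsto-x$ reverses the sign of $P^\mu$, and so of $\omega_\mu$, first for smooth potentials and then by continuity. Given $w$, conjugate the reflection by $R_\alpha$ with $\alpha_n=\arg z_n(w)$. The resulting involution reverses $\omega_\mu$. By (B2), it fixes $w$ and every tangent vector at $w$ on which all $d\theta_n$ vanish. Hence $\omega_\mu$ vanishes on pairs of such vectors in $K_\mu$. Any $\xi\in X\cap K_\mu$ is the sum of such a vector and of the series $\sum d\theta_n(\xi)Y_n$, which converges in $H^{-1}$. It remains to use (\ref{ham}) and $dJ_n(Y_m)=0$.
\end{proof}

Choose the discs $D_n$ for $u$ to be disjoint, with $D_n=\{|\lambda-e_n|\le R\}$ for all large $n$ and a large fixed $R$. Then $|\kappa|\asymp|\sqrt{\Delta_u^2-4}|\asymp1/n$ on $\Gamma_n$. Let $\mathcal B$ be the Banach space of functions continuous on $\bigcup D_n$ and holomorphic inside, with norm $\sup_nn^2\max_{D_n}|h|$. By Lemma~\ref{est}, the map $w\mapsto\Delta_w-\Delta_u\in\mathcal B$ is analytic on $X^0$.

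If $Q-\Delta_u$ is small in $\mathcal B$, the branch $\kappa$ on $\Gamma_n$ continues to a solution $\kappa_Q$ of $(-1)^nQ=2\cosh\kappa_Q$. Formulas (\ref{cont}) then define analytic functions $I_n(Q)=O(n^{-1})$ and $J_n(Q)=O(n^{-3})$. We also introduce the period matrix
\begin{gather*}
T_{nm}(Q)=\frac1\pi\oint_{\Gamma_n}\frac{m\,S(\lambda)}{\lambda-e_m}\,\frac{d\lambda}{\sqrt{Q^2-4}} .
\end{gather*}

\begin{lemma}\label{period}
For $Q$ near $\Delta_u$, the matrix $T(Q)$ is an invertible operator on $\ell^1$, analytic in $Q$.
\end{lemma}

\begin{proof}
We have
\begin{gather}\label{Sbound}
\left|\frac{S(\lambda)}{\lambda-e_m}\right|\le\frac C{n^2(1+|m^2-n^2|)},\qquad\lambda\in D_n .
\end{gather}
Thus $|T_{nm}|\le Cm/\big(n(1+|m^2-n^2|)\big)$, and $\sum_{n\ne m}|T_{nm}|=O(m^{-1}\log m)$ as $m\to\infty$. So $T$ is uniformly bounded on $\ell^1$, and it is analytic because its entries are. For $Q=\Delta_u$, (\ref{est1}) and $S'(e_m)=(-1)^m/(2e_m)$ give $T_{mm}\to1/\pi$. Hence $T(\Delta_u)-\pi^{-1}\mathrm{Id}$ is compact, and it suffices to prove that $T(\Delta_u)$ is injective.

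This matrix is real. Let $\beta\in\ell^1$ be a real vector in its kernel, and put $h=S\sum m\beta_m/(\lambda-e_m)$. The function $h$ is moderate, and $h/S\to0$ at $-\infty$. Shrinking $\Gamma_n$ to the gap, we see that $h/\sqrt{\Delta_u^2-4}$ has zero integral over each gap. So $h$ has a zero in each gap. By Lemma~\ref{unique}, $h=0$, and hence $\beta=0$.
\end{proof}

For $w$ near $u$ define
\begin{gather}\label{pq}
p_0=c(u)-c(w),\qquad p_m=\frac{(\Delta_w-\Delta_u)(e_m)}{S'(e_m)},\qquad q=T(\Delta_w)^*\theta .
\end{gather}
These formulas give an analytic map into $\mathbb R\times\ell^\infty\times\ell^\infty$. We have
\begin{gather}\label{interp}
\Delta_w=\Delta_u+S\left(p_0+\sum_{m\ge1}\frac{p_m}{\lambda-e_m}\right).
\end{gather}
Indeed, the difference of the two sides is moderate and vanishes at every $e_m$, so it is zero by (\ref{mean}) and Lemma~\ref{unique}. In particular $p$ determines $\Delta_w$, hence $(c,I)$, and $(p,q)$ determines $w$.

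\begin{proposition}\label{flatform}
For $\mu<\lambda_0(u)$, the level sets of $\Delta(\mu)$ near $u$ and their symplectic forms are
\begin{gather}\label{flat}
p_0+\sum_{m\ge1}\frac{p_m}{\mu-e_m}={\rm const},\qquad
\omega_\mu=\sum_{m\ge1}\frac{dq_m\wedge dp_m}{4m(\mu-e_m)} .
\end{gather}
\end{proposition}

\begin{proof}
The first formula follows from (\ref{interp}). Using it to eliminate $dp_0$, we find on a level set
\begin{gather*}
\frac{d\Delta(\lambda)}{4(\mu-\lambda)}=S(\lambda)\sum_m\frac{m\beta_m}{\lambda-e_m},\qquad\beta_m=\frac{dp_m}{4m(\mu-e_m)} .
\end{gather*}
The one-form $\beta$ takes values in $\ell^1$, and (\ref{dcont}) says that $dJ=T\beta$. Therefore
\begin{gather*}
\langle\theta,dJ\rangle=\langle q,\beta\rangle .
\end{gather*}
Both sides are analytic one-forms, because $J$ is analytic with values in $\ell^1$, while $\theta$ and $q$ are analytic with values in $\ell^\infty$. Take the exterior derivative and apply Lemma~\ref{aa}.
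\end{proof}

Formula (\ref{flat}) holds for every $s$. What depends on $s$ is the range of the map $p$, and the next lemma lets us control it.

\begin{lemma}\label{realize}
Let $Q_t$ be entire functions, with $t$ in a ball about $0$ in the complexification of a real Banach space. Suppose that $Q_0=\Delta_u$, that $t\mapsto Q_t-\Delta_u\in\mathcal B$ is analytic, and that $I_n(Q_t)=O(n^{-2s-1})$ uniformly in $t$. For real $t$, suppose that $Q_t$ is moderate and real on $\mathbb R$, and that $(Q_t-\Delta_u)/S$ has a limit $a(t)$ at $-\infty$ which is continuous in $t$.

Then $t\mapsto(n^{2s+1}I_n(Q_t))_n\in\ell^\infty$ is analytic. For small real $t$, the potentials with mean $c(u)-a(t)$ and actions $I(Q_t)$ have discriminant $Q_t$.
\end{lemma}

\begin{proof}
The map is bounded and has analytic components, so it is analytic. Since $u\in O^s$, all $I_n(Q_t)$ are positive for $t$ in a small real ball. Let $w$ be the potential with the stated mean and actions and with $\theta=0$. It is close to $u$, so its $n$th gap lies in $D_n$.

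By Rouch\'e's theorem, $(-1)^nQ_t-2$ has two zeros in $D_n$, and $(-1)^nQ_t+2$ has none. For $t=0$ the two zeros are real and distinct. If they coincided for some real $t$, then $\kappa_{Q_t}$ would extend holomorphically to $D_n$, and $I_n(Q_t)$ would vanish. They therefore remain real and distinct. Also, $(-1)^nQ_t<2$ at the two real points of $\Gamma_n$. Shrinking the contour gives
\begin{gather*}
I_n(Q_t)=\frac2\pi\int_{D_n\cap\mathbb R}\operatorname{arccosh}\max\big(1,\tfrac12(-1)^nQ_t\big)\,d\lambda .
\end{gather*}
The same formula holds for $\Delta_w$, with the same positive value. Hence $Q_t-\Delta_w$ has a zero in $D_n\cap\mathbb R$ for every $n$. By (\ref{mean}), $(Q_t-\Delta_w)/S\to0$ at $-\infty$. Lemma~\ref{unique} gives $Q_t=\Delta_w$.
\end{proof}

\subsection{The end of the proof}

\noindent{\bf Sufficiency in (c).} Let $s=0$. For small $p\in\mathbb C\times\ell^\infty$, let $Q_p$ be the right-hand side of (\ref{interp}). By (\ref{Sbound}), $p\mapsto Q_p-\Delta_u$ is a bounded linear map into $\mathcal B$. The bound $I_n(Q_p)=O(1/n)$ holds automatically, and $a(p)=p_0$. By Lemma~\ref{realize}, the map $p\mapsto(c(u)-p_0,I(Q_p))$ is an analytic local inverse of $(c,I)\mapsto p$. By Lemma~\ref{period}, $(p,q)$ is then an analytic chart.

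Translations in this chart preserve the leaves and forms (\ref{flat}), so they are isomorphisms by Lemma~\ref{crit}. From (\ref{omega}) and (\ref{flat}) we obtain, as in the proof of that lemma, that $dp_m,dq_m\in\mathcal D_X$ for $m\ge1$ and
\begin{gather*}
P^\mu dp_m=4m(\mu-e_m)\frac{\partial}{\partial q_m},\qquad
P^\mu dq_m=-4m(\mu-e_m)\frac{\partial}{\partial p_m}+4m\frac{\partial}{\partial p_0}.
\end{gather*}
Comparing coefficients of $\mu$ gives (\ref{const}).

\medskip

\noindent{\bf Sufficiency in (b).} Let $u,v\in O^s$ with $F_j(u)=F_j(v)$ for $j<s$. Carry out the constructions above at both points, with the same discs for large $n$, and mark them with superscripts $u$ and $v$. For complex $w$ near $u$ in $X^s$ put
\begin{gather*}
Q_w=\Delta_w+b,\qquad b=\Delta_v-\Delta_u .
\end{gather*}
Then $Q_w-\Delta_v=\Delta_w-\Delta_u$. To apply Lemma~\ref{realize} at $v$, with $t=w-u$, we need only check that $I_n(Q_w)=O(n^{-2s-1})$.

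For $s=0$ this is automatic. Let $s\ge1$ and let $n$ be large. By Lemma~\ref{moments}(i), $\kappa_{Q_w}^2-\kappa_{\Delta_w}^2=O(n^{-2s-2})$ on $\Gamma_n$, and both branches have size $1/n$ there. Thus $\kappa_{Q_w}=\pm\kappa_{\Delta_w}+O(n^{-2s-1})$, with a sign that is constant on $\Gamma_n$. Consequently
\begin{gather*}
|I_n(Q_w)|\le|I_n(w)|+O(n^{-2s-1})=O(n^{-2s-1}),
\end{gather*}
where the last bound holds on a complex neighbourhood of $u$ by Lemma~\ref{chart}.

For real $w$ near $u$, define $\Phi(w)$ to be the potential with coordinates
\begin{gather*}
c=c(w)+c(v)-c(u),\qquad I=I(Q_w),\qquad \theta^v=\big(T^v(Q_w)^*\big)^{-1}q^u(w).
\end{gather*}
By Lemmas~\ref{period} and~\ref{realize}, $\Phi$ is analytic, $\Phi(u)=v$ and $\Delta_{\Phi(w)}=Q_w$. Hence $(p^v,q^v)\circ\Phi=(p^u,q^u)$. Exchanging $u$ and $v$ gives an analytic map in the opposite direction. It is the local inverse of $\Phi$, because $(p,q)$ determines the potential. By Proposition~\ref{flatform}, $\Phi$ preserves the leaves and the forms $\omega_\mu$ for two fixed values of $\mu$ below both spectra. By Lemma~\ref{crit} it is an isomorphism. This completes the proof of Theorem~\ref{main}.

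\LastPageEnding

\end{document}
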